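# Arbitrary three-dimensional optical potentials for ultracold atoms from two crossed beams

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a method by which two crossed laser beams and two pairs of acousto-optic deflectors can produce any smooth, time dependent, three-dimensional potential, up to a diffraction limit that is the same in all directions. The deflectors carry fixed frequency combs and the potential is programmed through one modulator waveform. The time averaged intensity is exactly uniform, and the atoms respond to the ponderomotive potential of a moving interference lattice. We prove that their quantum dynamics converges to the dynamics in the target potential. We also show that the light shift required grows polynomially with the size of the working region, whereas for some targets it grows exponentially in every holographic or time averaged method with the same optical access. The work is theoretical.

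## I. Introduction

Far detuned light is the standard means of shaping the potential seen by ultracold atoms [1]. In a plane, almost any pattern can be painted with acousto-optic deflectors (AODs) [2], and projectors for such patterns continue to become faster [3–5]. Control in three dimensions has mostly concerned point traps. Chisholm *et al.* [6] steered several cross beam dipole traps through a volume with two pairs of AODs. Other approaches include holographic arrays [7], Talbot lattices [8], acousto-optic lenses [9,10] and, most recently, dynamic holograms that move many atoms along independent three-dimensional paths [11–13].

In all of these methods the potential is proportional to the time averaged intensity, and light that forms one feature continues through the rest of the sample. Reference [6] pointed out that its system therefore cannot paint arbitrary three-dimensional potentials. Finite apertures leave a related restriction, known in microscopy as the missing cone of spatial frequencies [14].

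In this article, we show that the four-AOD geometry of Ref. [6] can overcome this restriction. The two beams are allowed to interfere and form a moving lattice whose envelope is a freely programmable function of all three coordinates. The lattice averages to zero, but it leaves a ponderomotive potential proportional to the squared envelope. We obtain three results.

1. Any smooth band-limited potential $V(\mathbf r,t)$ can be produced to any accuracy, up to an additive constant, while the mean intensity stays exactly uniform.
2. The quantum dynamics of interacting atoms converges to the dynamics in $V$.
3. For a sinusoidal target in the missing cone, our light shift is independent of the size of the region. Any method based on the time averaged intensity needs a light shift that grows exponentially with that size.

Several ingredients are known. The ponderomotive potential goes back to Kapitza [15], its quantum theory is established [16,17], and it has been used to trap atoms [18]. The closest proposal we know is that of Novičenko *et al.* [19], who found a one-dimensional effective potential proportional to the squared envelope of a static lattice formed by two overlapping beams. Crossed beams have also been used to address single sites in three dimensions [20]. Labeling spatial frequencies by acousto-optic beat notes is an imaging technique of Feldkhun and Wagner [21]. To our knowledge, the synthesis of arbitrary three-dimensional potentials and the separation from intensity based methods are new.

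## II. Design

As in Ref. [6], AOD pair P1 deflects a beam traveling along $y$, and pair P2 deflects a beam traveling along $z$. We make three changes:

- Each pair is imaged onto the atoms, so that a radio frequency (rf) tone produces a tilted plane wave.
- Both beams have the same optical carrier and are polarized along $x$.
- The beam entering P2 first passes through an amplitude and phase modulator with output $b(t)$.

We assume a scalar polarizability, a linear AOD response, and beams much wider than the sample. The rf shifts are negligible in the optical wavenumber $k$. No paraxial approximation is made. Fields are normalized so that the light shift is $U=-|\mathbf a_1+\mathbf a_2|^2$.

The $x$ and $z$ deflectors of P1 and the $y$ deflector of P2 each carry $n=2h+1\ge3$ equally spaced tones. The fourth deflector stays at its center frequency. We label triples of tones by $\mathbf j=(j_x,j_y,j_z)$ with $|j_a|\le h$, and write $N=n^3$. The tone spacings are

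$$
\Delta_x=(n^2+1)\Omega,\qquad \Delta_y=(n^2+n)\Omega,\qquad \Delta_z=n^2\Omega . \tag{1}
$$

The corresponding transverse wavenumbers at the atoms are $\mathbf s_{\mathbf j}=(j_xq_x,j_yq_y,j_zq_z)$. The steps $q_a$ are set by the two telescope magnifications, with $q_x/q_z=\Delta_x/\Delta_z$. We require $hq_a\le\theta k$, where $\theta\le1/4$ measures the aperture. The wavevectors and fields are

$$
\mathbf k_1=\left(s_x,\sqrt{k^2-s_x^2-s_z^2},\,s_z\right),\qquad
\mathbf k_2=\left(0,-s_y,\sqrt{k^2-s_y^2}\right),
$$

$$
\mathbf a_1=\frac{\sqrt{U_0}}{n}\sum_{j_x,j_z}\mathbf e_{\mathbf j}\,e^{i\mathbf k_1\cdot\mathbf r-i(j_x\Delta_x+j_z\Delta_z)t},\qquad
\mathbf a_2=\hat{\mathbf x}\,\frac{b(t)}{\sqrt n}\sum_{j_y}e^{i\mathbf k_2\cdot\mathbf r+ij_y\Delta_yt}. \tag{2}
$$

Here $\mathbf e_{\mathbf j}$ is the unit polarization vector, and $\mu_{\mathbf j}=\mathbf e_{\mathbf j}\cdot\hat{\mathbf x}=(1-s_x^2/k^2)^{1/2}$. The interference term is

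$$
X=\mathbf a_1\cdot\mathbf a_2^*=\sqrt{\frac{U_0}{N}}\;b^*(t)\sum_{\mathbf j}\mu_{\mathbf j}\,e^{i\mathbf G_{\mathbf j}\cdot\mathbf r-if_{\mathbf j}\Omega t}. \tag{3}
$$

In this expression $\mathbf G_{\mathbf j}=\mathbf k_1-\mathbf k_2=\mathbf K+\mathbf Q(\mathbf s_{\mathbf j})$, with $\mathbf K=k(0,1,-1)$, and

$$
f_{\mathbf j}=(n^2+1)j_x+(n^2+n)j_y+n^2j_z,\qquad |f_{\mathbf j}|<3N/2 .
$$

The spacings in Eq. (1) are chosen so that

$$
f_{\mathbf j}\equiv f_{\mathbf j'}\pmod{n^2+n}\quad\Longleftrightarrow\quad j_x=j_x'\ \text{ and }\ j_z=j_z'. \tag{4}
$$

To see this, reduce the congruence modulo $n$, which gives $j_x=j'_x$ because $|j_x-j_x'|<n$. Reducing modulo $n+1$ then gives $j_z=j'_z$. The converse is immediate. In particular, the $N$ integers $f_{\mathbf j}$ are distinct, so every spatial Fourier component in Eq. (3) has its own beat frequency.

Suppose that we want a lattice with complex amplitude proportional to

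$$
\Phi(\mathbf r)=\sum_{\mathbf j}\gamma_{\mathbf j}e^{i\mathbf G_{\mathbf j}\cdot\mathbf r}.
$$

The coefficients $\gamma_{\mathbf j}$ may depend smoothly on time. Time averages below are then taken over the rf phases at fixed $\gamma_{\mathbf j}$. We define

$$
A=\sum_{\mathbf j}\frac{|\gamma_{\mathbf j}|}{\mu_{\mathbf j}},\qquad
\Gamma^2=\sum_{j_x,j_z}\Big(\sum_{j_y}\frac{|\gamma_{\mathbf j}|}{\mu_{\mathbf j}}\Big)^2\le A^2,
$$

each maximized over the sequence. We choose a lattice frequency $0<\delta\le\Omega/4$, which gives a lattice velocity $u=\delta/K$. For atoms of mass $m$, we set

$$
U_0=u\Gamma\sqrt{2Nm},\qquad c_{\mathbf j}=u\sqrt{\frac{Nm}{U_0}}\,\frac{\gamma_{\mathbf j}}{\mu_{\mathbf j}}, \tag{5}
$$

$$
b^*(t)=e^{-i\delta t}\left[c(t)+e^{3iN\Omega t}d(\Delta_yt)\right],\qquad c(t)=\sum_{\mathbf j}c_{\mathbf j}e^{if_{\mathbf j}\Omega t}. \tag{6}
$$

Each line of $c(t)$ shifts one Fourier component of Eq. (3) to the frequency $\delta$.

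The term $d$ keeps the mean intensity uniform. By Eq. (4), the part of $|c(t)|^2$ at multiples of $\Delta_y$ is $\rho(\Delta_yt)$, where

$$
\rho(\vartheta)=\sum_{j_x,j_z}\Big|\sum_{j_y}c_{\mathbf j}e^{ij_y\vartheta}\Big|^2\le\frac{Nmu^2\Gamma^2}{U_0}=\frac{U_0}{2}.
$$

Thus $U_0-\rho$ is a strictly positive trigonometric polynomial of degree at most $n-1$. The Fejér–Riesz theorem [22] states that such a polynomial can be written as

$$
U_0-\rho(\vartheta)=|d(\vartheta)|^2,\qquad d(\vartheta)=\sum_{p=0}^{n-1}d_pe^{ip\vartheta}. \tag{7}
$$

We take the factor with no zeros in the unit disk. It equals $\exp(\ell_0/2+\sum_{p\ge1}\ell_pe^{ip\vartheta})$, where $\ell_p$ are the Fourier coefficients of $\ln(U_0-\rho)$, and so it depends smoothly on the $\gamma_{\mathbf j}$.

The cross terms between $c$ and $d$ in $|b|^2$ have frequencies above $3N\Omega/2$, which exceeds $(n-1)\Delta_y$. It follows that $|b|^2$ has mean $U_0$ and no component at $p\Delta_y$ for $1\le|p|\le n-1$. These are the only nonzero frequencies in the intensity of the $y$ comb, so $\langle|\mathbf a_2|^2\rangle=U_0$ at every point. The waves in $\mathbf a_1$ have distinct frequencies, so $\langle|\mathbf a_1|^2\rangle=U_0$. Finally, $X$ contains only the nonzero frequencies $\delta+p\Omega$ with integer $p$. Therefore

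$$
\langle U\rangle=-2U_0\quad\text{everywhere, for every choice of }\gamma_{\mathbf j}. \tag{8}
$$

## III. Averaging

### A. Effective potential

Write $U=\langle U\rangle+\sum_{\omega\neq0}U_\omega e^{-i\omega t}$. The ponderomotive potential is [15–17]

$$
W=\sum_{\omega>0}\frac{|\nabla U_\omega|^2}{m\omega^2}. \tag{9}
$$

The frequencies $|\delta+p\Omega|$ are distinct from each other and from the multiples of $\Omega$ present in $|\mathbf a_1|^2$ and $|\mathbf a_2|^2$. By Eqs. (3), (5) and (6), $U_\delta=-u\sqrt m\,\Phi$. Hence

$$
W=\frac{|\nabla\Phi|^2}{K^2}+W_{\rm x}, \tag{10}
$$

where $W_{\rm x}$ is the crosstalk from all other frequencies. With $g=\max_{\mathbf j}|\mathbf G_{\mathbf j}|/K\le\sqrt2$ and $\xi=\pi\delta/\Omega$, we now show that at every point

$$
0\le W_{\rm x}\le g^2\left[A\sqrt{\frac{\xi^2}{\sin^2\xi}-1}+\Gamma\frac{\delta}{\Omega}\sqrt{\frac2N}\right]^2+6\pi^2\theta^2N\Gamma^2\frac{\delta^2}{\Omega^2}. \tag{11}
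$$

The first contribution comes from the lines of $c(t)$. At frequency $\delta+p\Omega$, each line pairs with at most one term of Eq. (3). The gradient of that component of $X$ is therefore at most $u\sqrt m\,gKA$. The total is at most

$$
g^2A^2\sum_{p\ne0}\frac{\delta^2}{(\delta+p\Omega)^2}=g^2A^2\left(\frac{\xi^2}{\sin^2\xi}-1\right).
$$

The second comes from $d$. The corresponding part of $X$ has frequencies larger than $N\Omega$ in magnitude. Since $|d|^2\le U_0$, its mean squared gradient is at most $g^2K^2U_0^2$. By Parseval's identity, it contributes at most

$$
\frac{g^2K^2U_0^2}{mN^2\Omega^2}=\frac{2g^2\Gamma^2\delta^2}{N\Omega^2}.
$$

These two parts can share frequencies. Because Eq. (9) is a squared norm, the triangle inequality combines them into the bracket in Eq. (11).

The third comes from beats within each beam. Remove the factor $e^{iky}$ or $e^{ikz}$ from the field and call the remainder $\tilde{\mathbf a}$. Its wavevectors are shorter than $1.5\theta k$, so $\langle|\nabla\tilde{\mathbf a}|^2\rangle\le(1.5\theta k)^2U_0$. For the second beam, this again uses the absence of the frequencies $p\Delta_y$ from $|b|^2$. By the Cauchy–Schwarz inequality, each harmonic of $|\tilde{\mathbf a}|^2$ has gradient at most

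$$
2\langle|\tilde{\mathbf a}|^2\rangle^{1/2}\langle|\nabla\tilde{\mathbf a}|^2\rangle^{1/2}\le3\theta kU_0.
$$

The two beams together contribute at most $\sum_{p\ge1}(6\theta kU_0)^2/(mp^2\Omega^2)$. With Eq. (5) and $K^2=2k^2$, this is the last term of Eq. (11).

### B. Dynamics

Now multiply $\delta$ and $\Omega$ by a factor $\sigma$, keeping $\gamma_{\mathbf j}$ fixed and adjusting the magnifications to keep $q_a$ fixed. The intensities grow as $\sigma$ and $W$ is unchanged. We also multiply both fields by a smooth ramp $0\le\beta(t)\le1$, with $\beta(0)=0$ and $\beta=1$ for $t\ge t_0$. The light shift then has the form

$$
U=\bar U(t)+\sigma\sum_{\omega\ne0}U_\omega(\mathbf r,t)e^{-i\sigma\omega t},
$$

where the sum is finite and the amplitudes are smooth and independent of $\sigma$. Its ponderomotive potential is $\beta^4W$.

We consider a fixed number of atoms with Hamiltonian $H_0+U$, where sums over atoms are implied. The operator $H_0$ contains the kinetic energy, any static trap and any pair interaction. These potentials are assumed smooth, with bounded derivatives of order two and higher. The initial state is a normalized Schwartz function. Under these conditions the evolution is unitary and preserves the Schwartz class [23].

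Following the standard averaging argument [16,17], let

$$
S=\sum_{\omega\ne0}\frac{iU_\omega}{\omega}e^{-i\sigma\omega t},\qquad
\psi=\exp\left[-\frac i\hbar\Big(S+\int_0^t\bar U\,dt'\Big)\right]\phi .
$$

Then $|\psi|^2=|\phi|^2$ at all times, and $\psi(0)=\phi(0)$ because of the ramp. Substitution gives

$$
i\hbar\dot\phi=(H_{\rm e}+\mathcal R)\phi,\qquad H_{\rm e}=H_0+\beta^4W,
$$

$$
\mathcal R=-\frac{\mathbf p\cdot\nabla S+\nabla S\cdot\mathbf p}{2m}+\frac{|\nabla S|^2-\langle|\nabla S|^2\rangle}{2m}-S'.
$$

A prime denotes a time derivative acting on the amplitudes only.

The remainder is a finite sum $\mathcal R=\sum_{\nu\ne0}\mathcal R_\nu(t)e^{-i\sigma\nu t}$. Each $\mathcal R_\nu$ is a differential operator of order at most one and is independent of $\sigma$. Put

$$
\mathcal Y=\sum_{\nu\neq0}\frac{i\mathcal R_\nu}{\sigma\nu}e^{-i\sigma\nu t},
$$

so that $\dot{\mathcal Y}=\mathcal R+\mathcal Y'$. Let $\phi_{\rm e}$ evolve under $H_{\rm e}$ from the same initial state. Direct differentiation gives

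$$
(i\hbar\partial_t-H_{\rm e}-\mathcal R)\Big(1-\frac{i\mathcal Y}{\hbar}\Big)\phi_{\rm e}=\mathcal Z\phi_{\rm e},\qquad
\mathcal Z=\mathcal Y'+\frac i\hbar\big([H_{\rm e},\mathcal Y]+\mathcal R\mathcal Y\big).
$$

Duhamel's formula then yields, for $0\le t\le T$,

$$
\|\phi-\phi_{\rm e}\|\le\frac2\hbar\max_t\|\mathcal Y\phi_{\rm e}\|+\frac T\hbar\max_t\|\mathcal Z\phi_{\rm e}\|=O(1/\sigma). \tag{12}
$$

The last step holds because every term of $\mathcal Y$ and $\mathcal Z$ carries a factor $1/\sigma$, while $\phi_{\rm e}$ is a Schwartz function independent of $\sigma$.

## IV. Results

### A. Arbitrary potentials

Consider any real target

$$
V(\mathbf r,t)=\int\hat V(\mathbf Q,t)e^{i\mathbf Q\cdot\mathbf r}d^3Q,\qquad 0\le t\le T,
$$

where $\hat V$ is smooth and vanishes for $|\mathbf Q|>0.7\theta k$. The cutoff is the same in all directions. No separability, symmetry or sign condition is imposed.

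**Main result.** *For every such $V$, every initial state allowed in Sec. III B, and every $\eta>0$, the system of Sec. II can be set so that*

$$
\int\Big||\psi(t)|^2-|\phi_V(t)|^2\Big|\le\eta\qquad\text{for all }0\le t\le T. \tag{13}
$$

*Here $\psi$ evolves in the full light field, $\phi_V$ evolves under $H_0+V$, and the integral runs over all atomic positions.*

We first show that the available wavevectors fill the band of the target. From Sec. II,

$$
\mathbf Q(\mathbf s)=\mathbf s+\mathbf E(\mathbf s),\qquad
\mathbf E=\left(0,\ \sqrt{k^2-s_x^2-s_z^2}-k,\ k-\sqrt{k^2-s_y^2}\right).
$$

On the cube $|s_a|\le\theta k$, in the maximum norm, $|\mathbf E|\le1.04\theta^2k$ and $\mathbf E$ has Lipschitz constant at most $2\theta/\sqrt{1-2\theta^2}<0.54$. For $|\mathbf Q|\le0.7\theta k$, the map $\mathbf s\mapsto\mathbf Q-\mathbf E(\mathbf s)$ is therefore a contraction of the cube into its interior. Each such $\mathbf Q$ comes from exactly one $\mathbf s$. The Jacobian is

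$$
J(\mathbf s)=1+\frac{s_ys_z}{k_{1y}k_{2z}}>0 .
$$

Take $q_x=q_y=\theta k/h$ and $q_z=q_xn^2/(n^2+1)$. Choose an energy offset $B>0$, and program

$$
\gamma_{\mathbf j}=\sqrt B\,\delta_{\mathbf j,\mathbf 0}+\frac{q_xq_yq_z}{2\sqrt B}\,J(\mathbf s_{\mathbf j})\,\hat V\big(\mathbf Q(\mathbf s_{\mathbf j}),t\big). \tag{14}
$$

The Jacobian accounts for diffraction in the same way as in diffraction tomography [24]. Then $\Phi e^{-i\mathbf K\cdot\mathbf r}$ is a Riemann sum for the real function

$$
C=\sqrt B+\frac{V}{2\sqrt B}.
$$

The integrand $J\hat Ve^{i\mathbf Q\cdot\mathbf r}$ is smooth and supported inside the cube. Since $(h+1)q_a>\theta k$, our grid includes all its nonzero samples. By Poisson summation, the error of the Riemann sum is the sum of the Fourier transforms of the integrand at the nonzero points $2\pi(l_x/q_x,l_y/q_y,l_z/q_z)$, with integer $l_a$. Integrating by parts $M\ge4$ times bounds the error, and that of its gradient, by

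$$
\frac{\text{const}}{\sqrt B}\left(\frac{1+k|\mathbf r|}{n}\right)^M. \tag{15}
$$

The constant depends only on $V$, $k$, $\theta$ and $M$. The quantity $A$ is also a Riemann sum and stays bounded as $n\to\infty$.

Because $C$ is real,

$$
\frac{|\nabla(Ce^{i\mathbf K\cdot\mathbf r})|^2}{K^2}=C^2+\frac{|\nabla C|^2}{K^2}=B+V+\frac{V^2+|\nabla V|^2/K^2}{4B}. \tag{16}
$$

The last term is at most $V_A^2/3B$, where $V_A=\max_t\int|\hat V|\,d^3Q$. So $W$ equals $B+V$ apart from this term, the sampling error of Eq. (15), and the crosstalk of Eq. (11).

The uniform potential $\beta^4B$ changes only a global phase. After removing that phase, Duhamel's formula gives

$$
\|\phi_{\rm e}-\phi_V\|\le\frac1\hbar\int_0^T\big\|[\beta^4(W-B)-V]\phi_V\big\|\,dt. \tag{17}
$$

We now fix the parameters in the following order.

1. Take $B$ large, so that the last term of Eq. (16) is uniformly small.
2. Take $n$ large. The sampling error is bounded everywhere, uniformly in $n$, and tends to zero at each point. Its contribution to Eq. (17) vanishes by dominated convergence.
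3. Take $\delta/\Omega$ small, so that $W_{\rm x}$ is uniformly small by Eq. (11).
4. Take $t_0$ small. The integrand in Eq. (17) is bounded, so the ramp contributes $O(t_0)$.
5. Take $\sigma$ large and apply Eq. (12).

This makes $\|\phi-\phi_V\|\le\eta/2$. Equation (13) follows because $|\psi|=|\phi|$ and $\int\big||\phi|^2-|\phi_V|^2\big|\le2\|\phi-\phi_V\|$.

The same estimates give the cost of the potential. To make $|W-B-V|=O(\epsilon V_A)$ in a ball of radius $R$, it suffices to take

$$
B=V_A/\epsilon,\qquad n\propto(1+kR)\,\epsilon^{-1/M},\qquad \delta/\Omega\propto\epsilon/\sqrt N .
$$

Equation (5) then gives $U_0=O\big(\sqrt{Nmu^2V_A/\epsilon}\big)$. At fixed lattice velocity, both the light shift and the rf bandwidth are polynomial in $R$ and $1/\epsilon$.

### B. Comparison with time averaged intensity

For the collimated, mutually incoherent beams of Ref. [6], the potential has the form $F_1(x,z)+F_2(x,y)$. Its alternating sum over the corners of any rectangle with sides along $y$ and $z$ is zero. A bump at just one corner is therefore missed by at least a quarter of its height, whatever the laser power.

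Focusing and holography evade this identity, so we give a bound that covers them as well. Let $\bar U$ be the time averaged light shift of any superposition of propagating waves, with arbitrary phases, polarizations and modulation. Suppose that every propagation direction satisfies

$$
|\hat{\mathbf k}\cdot\hat{\mathbf n}|\ge\sin\alpha
$$

for some unit vector $\hat{\mathbf n}$ and some $\alpha>0$. This holds for one objective of any numerical aperture below one. For two objectives along $y$ and $z$ with half angle $\theta_{\rm c}<45^\circ$, it holds with $\hat{\mathbf n}=(0,1,1)/\sqrt2$ and $\alpha=45^\circ-\theta_{\rm c}$.

Take the target $V_0\cos(\mathbf Q\cdot\mathbf r)$ with $\mathbf Q=Q\hat{\mathbf n}$. Let $0<\chi<\alpha$ be an angle with $Q(1+\sin\chi)<2k\sin(\alpha-\chi)$. Such an angle exists whenever $Q<2k\sin\alpha$. Define

$$
\kappa=Q\sin\chi,\qquad a=\kappa R/4,\qquad a'=\sqrt{a^2-1},
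$$

and suppose that $a>1$.

**Lower bound.** *If $\bar U$ equals the target plus a constant to within $V_0/4$ throughout $|\mathbf r|\le R$, then*

$$
\sup|\bar U|\ge V_0\left[\frac{(\sinh a'/a')^4}{24(1+a)}-\frac98\right]. \tag{18}
$$

The right-hand side grows as $e^{\kappa R}/(\kappa R)^5$. This is a quantitative form of the missing cone, analogous to the exponential cost of superoscillation [25].

To prove it, note that only waves of equal frequency interfere in a time average. Every nonzero spatial frequency of $\bar U$ is therefore $\mathbf P=\mathbf k-\mathbf k'$ with $|\mathbf k|=|\mathbf k'|$, which implies $|\hat{\mathbf k}\cdot\hat{\mathbf P}|=P/2k$. If $|\mathbf P-\mathbf Q|\le\kappa$, then $\hat{\mathbf P}$ lies within an angle $\chi$ of $\hat{\mathbf n}$. This would give

$$
\sin(\alpha-\chi)\le \frac{P}{2k}\le\frac{Q+\kappa}{2k},
$$

contrary to our choice of $\chi$. So $\bar U$ has no spatial frequency within $\kappa$ of $\mathbf Q$. The same holds for several colors if $k$ is the smallest wavenumber.

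We test $\bar U$ against a window of the Kaiser type [26],

$$
w(\mathbf r)=\left[\frac{\sinh\big(\lambda\sqrt{R^2-r^2}\big)}{\lambda\sqrt{R^2-r^2}}\right]^4,\qquad\lambda=\kappa/4 .
$$

This function is nonnegative, integrable and entire. For complex $\mathbf z$, we have $|\mathrm{Im}\sqrt{\mathbf z\cdot\mathbf z-R^2}|\le|\mathrm{Im}\,\mathbf z|+R$, so $|w(\mathbf z)|\le e^{\kappa R+\kappa|\mathrm{Im}\,\mathbf z|}$. By the Paley–Wiener theorem [27], its Fourier transform vanishes outside the ball of radius $\kappa$.

Substituting $v=\lambda\sqrt{r^2-R^2}$ gives

$$
\int_{r>R}w\,d^3r\le\frac{4\pi}{\lambda^3}\int_0^\infty\frac{\sin^4v}{v^4}(v^2+av)\,dv=\frac{4\pi}{\lambda^3}\Big(\frac\pi4+a\ln2\Big).
$$

The ball $r\le1/\lambda$ contributes at least $(4\pi/3\lambda^3)(\sinh a'/a')^4$ to $\int w$. The fraction $\tau$ of the window outside $r=R$ therefore obeys

$$
\tau\le3(1+a)\,(a'/\sinh a')^4 .
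$$

Let $D=\bar U-V_{\rm c}-V_0\cos(\mathbf Q\cdot\mathbf r)$, where $V_{\rm c}$ is the constant. Only one Fourier component of $D$ survives the window, and

$$
\int D\,w\,e^{-i\mathbf Q\cdot\mathbf r}d^3r=-\frac{V_0}2\int w\,d^3r .
$$

Splitting this integral at $r=R$ gives $V_0/2\le V_0/4+\tau\sup|D|$. The assumed accuracy also gives $|V_{\rm c}|\le\sup|\bar U|+5V_0/4$, so that $\sup|D|\le2\sup|\bar U|+9V_0/4$. Combining these inequalities proves Eq. (18).

Our system produces the same target, with $\hat{\mathbf n}=(0,1,1)/\sqrt2$ and $Q\le0.7\theta k$, using $n=3$. Choose $q_y$ and $q_z$ so that $\mathbf Q(\mathbf s_{(0,1,1)})=\mathbf Q$. Set $\gamma_{\mathbf 0}=\gamma_{(0,1,1)}=\sqrt{V_0/2}$, with all other coefficients zero. Since $\mathbf K\cdot\mathbf Q=0$, Eqs. (5) and (10) give

$$
W=V_0\Big(1+\frac{Q^2}{2K^2}\Big)+V_0\cos(\mathbf Q\cdot\mathbf r)+W_{\rm x},\qquad U_0=\sqrt{54\,mu^2V_0}. \tag{19}
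$$

This holds in all space, and no parameter depends on $R$. Where necessary, $\theta$ is taken slightly larger so that $q_x=10q_z/9$ also fits within the aperture.

As an example, take $^{87}$Rb, light at 1064 nm, and two objectives of numerical aperture 0.2. Let the target have a period of 10 μm and $V_0=k_B\times25$ nK, with $R=100$ μm.

- Equation (18), with $\chi=28^\circ$, shows that any time averaged intensity needs a peak light shift above $5\times10^5V_0$.
- Our system fits within these objectives with $\theta=0.1$. For $\delta/2\pi=25$ kHz, we have $mu^2=k_B\times3.7$ μK and a mean light shift of about $180V_0$. With $\Omega=16\delta$, Eq. (11) gives $W_{\rm x}<0.11V_0$.

### C. An isolated obstacle

When the target is the square of a simple envelope, no offset is needed. Take $n=5$ and $\gamma_{\mathbf j}=\sqrt{W_{\rm b}}\,w_{j_x}w_{j_y}w_{j_z}$, with weights $(w_{-2},\dots,w_2)=(1,4,6,4,1)/16$. At small aperture, Eq. (10) reduces to

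$$
W\simeq W_{\rm b}\cos^8(q_xx/2)\cos^8(q_yy/2)\cos^8(q_zz/2).
$$

For $2\pi/q_y=2\pi/q_z=40$ μm, a cloud smaller than this period sees a single, nearly spherical barrier. Its full width at half maximum is about 10 μm, and it has no tail along either beam.

For the same atoms and wavelength, choose $W_{\rm b}=k_B\times30$ nK, $\delta/2\pi=25$ kHz and $\Omega/2\pi=200$ kHz. Then $\theta=0.055$, $A^2\simeq W_{\rm b}$ and $\Gamma^2\simeq0.075W_{\rm b}$. Equation (5) gives $U_0=k_B\times1.4$ μK, and Eq. (11) bounds the crosstalk by $0.1W_{\rm b}$ everywhere.

The widest comb spans 24 MHz, within the AOD bandwidth reported in Ref. [6]. The modulator spans about 130 MHz. Beams with a 150 μm waist would each need about 0.3 W at the atoms, and their Gaussian envelopes would supply an ordinary cross beam trap.

## V. Discussion

The advance established here concerns which potentials can be made, and it has not been tested experimentally. Holographic tweezers [11–13] remain far better suited to deep traps for single atoms. The ponderomotive potential is a second order effect, so it is much shallower than the mean light shift. Its natural use is with quantum gases at energies of tens of nanokelvin.

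Equations (8), (10) and (11) hold at finite parameters within the model of Sec. II. Equation (13) is a limit statement over a fixed time, and we have not bounded heating at long times. The size of the corrections at finite $\delta$ can be estimated from second order perturbation theory for a uniform lattice. For an atom with velocity $v$ along $\mathbf K$, $W$ is multiplied by

$$
\left[(1-v/u)^2-(\hbar K/2mu)^2\right]^{-1}.
$$

In the examples above, $u=19$ mm/s. The estimated correction is 3% for an atom at rest and about a further 11% per mm/s. It can be reduced by raising $\delta$, with a proportional increase in intensity and bandwidth.

The rf bandwidth is of order $N\Omega$. Deflectors like those of Ref. [6] therefore support roughly a hundred Fourier components at these parameters, and more detailed potentials need faster devices. Intermodulation, residual speckle and vector light shifts are outside our model and would have to be small compared with $W$. A slow drift of the phase between the two beams is harmless, because it only displaces the moving fringes. Fixed phases of the comb tones can be absorbed into $c_{\mathbf j}$, so they may be chosen to reduce the peak rf power.

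The lower bound in Eq. (18) requires a gap in the optical access. It does not apply, for example, to two orthogonal objectives with numerical apertures above $1/\sqrt2$. Our construction works at any nonzero aperture, which sets only its resolution.

## VI. Conclusion

We have shown that two crossed beams controlled by two pairs of AODs can produce arbitrary band-limited potentials in three dimensions, including time dependent ones. Three fixed combs give each spatial Fourier component its own beat frequency, and one waveform sets all the amplitudes while keeping the mean intensity uniform. The atomic dynamics converges to the dynamics in the target. The accessible potentials include some that need exponentially large light shifts in any time averaged or holographic system with the same apertures.

Possible applications include obstacles moved through the interior of a superfluid, closed shells and knotted guides, and three-dimensional disorder with a chosen correlation function.
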